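\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\D}{\mathsf{D}}

\title{Short Proofs of the Tight Distortion Bounds in Online Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online voting, $n$ voters rank $m$ alternatives that appear one at a time, and a rule may hold only one alternative at any moment. Ghasemi, Seddighin, and Seddighin recently proved tight distortion bounds for deterministic rules in this model. We give shorter, self-contained proofs.
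\begin{itemize}
\item \textbf{Utilitarian Framework:} Their main result places the optimal distortion between $\frac23m(n-\frac12)$ and $\frac23m(n+\frac14)$ when $n\ge2$ is a power of two and $m\ge\log_2n+2$. We derive the lower bound from one potential function and the upper bound from one inequality that holds whenever an alternative is discarded. The two arguments meet: the optimum is exactly $1+\frac23m(n-\frac12)$ for every even $n$ and $m\ge\log_2n+2$.
\item \textbf{Metric Framework:} We reduce their tight guarantee of $\sqrt{13}$ for three alternatives to the fact that no voter has cyclic preferences. The rule we use needs only pairwise vote counts.
\end{itemize}
\end{abstract}

\section{Introduction}

A voting rule sees how voters order the alternatives, but not how much they care. Distortion, introduced by Procaccia and Rosenschein~\cite{PR06}, is the worst-case factor by which this makes the winner fall short of the best alternative. It is usually studied in one of two frameworks. In the utilitarian one, each voter divides a unit of utility among the $m$ alternatives, and the best deterministic rules have distortion $\Theta(m^2)$~\cite{CP11,CNPS17}. In the metric one, costs are distances, and the best deterministic rules have distortion $3$~\cite{ABEPS18,GHS20}. Both results assume that all alternatives are available when the winner is chosen.

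\subsection{Online Voting}

Ghasemi, Seddighin, and Seddighin~\cite{GSS26} removed that assumption. In their model the alternatives come one by one. Each newcomer either replaces the alternative currently held or is turned away, and the loser of this contest is gone for good.

Their main result is that the utilitarian distortion of deterministic rules then grows with the number of voters $n$, and they determine the leading constant. For $n\ge2$ they give a rule with distortion at most $\frac23m(n+\frac14)$. If moreover $n$ is a power of two and $m\ge\log_2n+2$, they show that no rule beats $\frac23m(n-\frac12)$ \cite[Lemmas~3 and~1]{GSS26}. In the metric framework they obtain $2+\sqrt5$ in general, and the tight bound $\sqrt{13}$ for three alternatives.

\subsection{Our Results}

Our main contribution is a simpler proof of the utilitarian result. It yields the following slightly stronger statement.

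\begin{theorem}\label{thm:main}
For $n,m\ge2$, let $\D(n,m)$ be the smallest utilitarian distortion of a deterministic online rule. Then
\[
\D(n,m)\le 1+\tfrac23m\left(n-\tfrac12\right).
\]
If $m\ge\log_2n+2$, then equality holds for even $n$, and $\D(n,m)\ge1+\frac23m(n-1)$ for odd $n$.
\end{theorem}

Since $1+\frac23m(n-\frac12)\le\frac23m(n+\frac14)$ for $m\ge2$, the theorem contains both bounds quoted above.

For the lower bound we keep the halving adversary of~\cite{GSS26}. The original analysis is an exchange argument that removes the rule's switches one at a time. We observe instead that a sum of ranks plus a number of supporters never increases. This takes a few lines and does not need $n$ to be a power of two. The same adversary also gives the bound for small $m$ in \cite[Lemma~2]{GSS26}, which was proved there by a separate construction on the binary expansions of the voters' indices.

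For the upper bound we keep two ideas from~\cite{GSS26}: never hold an alternative that nobody ranks first, and otherwise switch only to a newcomer that about a third of the voters or more rank first. The original analysis splits on the final support of the optimum, on its arrival time, and on whether it held a majority, and it has to identify the incumbent at particular steps. We start instead from the step at which an alternative is \emph{discarded}. One inequality holds at that step no matter how the alternative was lost, and two one-line computations finish the proof. The argument also covers the original algorithm (Remark~\ref{rem:original}).

In the metric framework, the proof of the upper bound $\sqrt{13}$ in~\cite{GSS26} works with the counts of all six rankings and two algebraic identities between linear forms in them. We replace this by adding three pairwise vote shares around a cycle. For completeness we also prove the matching lower bound and the bound $2+\sqrt5$, for which we claim no new idea. We do not revisit the results of~\cite{GSS26} on randomized rules or on matching-based rules, whose proofs are already short.

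\section{Further Related Work}

Fujii, Oh, and Sakaue~\cite{FOS26} introduced the metric version of the model independently. They also obtain $2+\sqrt5$, and they prove that it is optimal when the number of alternatives is unrestricted. We are not aware of any proof, other than those in~\cite{GSS26}, of the utilitarian bounds or of the upper bound for three alternatives.

Bounding a utility by the reciprocal of a rank is the idea behind the harmonic scores of Boutilier et al.~\cite{BCH15}. The constant $2+\sqrt5$ comes from the weighted uncovered set of Munagala and Wang~\cite{MW19}. Charikar et al.~\cite{CRTW25} give general conditions on pairwise vote shares under which one social cost bounds another, and Lin and Wang~\cite{LW26} build on them. Our Lemma~\ref{lem:compare} is a special case of \cite[Corollary~4.3]{CRTW25}, which we prove directly. Vote shares that grow geometrically around a cycle, as in our proof of Lemma~\ref{lem:three}, also appear in the lower bound of~\cite{CRTW25}. See~\cite{AFSV21} for a survey of distortion.

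\section{Preliminaries}

There is a set $\V$ of $n$ voters, each with a strict ranking $\succ_v$ of the alternatives $a_1,\dots,a_m$. We write $x\succeq_v y$ if $x\succ_v y$ or $x=y$.

\paragraph{Online setting.}
At step $t$ the rule sees the rankings restricted to $a_1,\dots,a_t$. It holds an \emph{incumbent} $w_t$, with $w_1=a_1$ and $w_t\in\{w_{t-1},a_t\}$. The other member of this pair is \emph{discarded} at step $t$. The winner is $w_m$.

\begin{definition}
Let $r^t_v(x)$ be the position of $x$ in the ranking of voter $v$ at step $t$. The \emph{supporters} of $x$ at step $t$ are the voters in $\V^t(x)=\{v:r^t_v(x)=1\}$.
\end{definition}

Positions can only increase with $t$, so an alternative never gains a supporter after its arrival.

\paragraph{Utilitarian and Metric frameworks.}
In the utilitarian framework, voter $v$ has utilities $u_v(x)\ge0$ that sum to one over all $m$ alternatives and weakly decrease along her ranking. The social welfare of $x$ is $\SW(x)=\sum_vu_v(x)$. Two consequences will be used throughout:
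\[
u_v(x)\le\frac1{r_v^m(x)},\qquad\text{and}\qquad u_v(x)\ge\frac1m\ \text{ if } r^m_v(x)=1.
\]
In the metric framework, voters and alternatives are placed in a metric space so that $x\succ_v y$ implies $d(v,x)\le d(v,y)$. The social cost of $x$ is $\SC(x)=\sum_vd(v,x)$. As in~\cite{GSS26}, ties may be broken arbitrarily in both frameworks.

\paragraph{Distortion.}
The distortion of a rule is the supremum, over all instances and arrival orders, of $\max_x\SW(x)/\SW(w_m)$ or of $\SC(w_m)/\min_x\SC(x)$, respectively. If the winner has no supporter at step $m$, then the utilitarian distortion is infinite, because each voter may put all her utility on her favorite.

\section{Utilitarian Framework}

Theorem~\ref{thm:main} is the combination of Lemmas~\ref{lem:lower} and~\ref{lem:upper} below. We start with the adversary. Fix a deterministic rule, and let $S_t=\V^t(w_t)$ be the set of supporters of its incumbent.

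At step $2$, split the voters between $a_1$ and $a_2$ as evenly as possible. Let $a$ be the alternative that the rule discards, and put $G=S_2$ and $g=|G|\le\lceil n/2\rceil$. At each later step $t$, the adversary \emph{moves} some voters of $S_{t-1}$: they rank $a_t$ first, and all other voters rank it last. This increases the position of $a$ by one for the moved voters and leaves it unchanged for the others. Moreover, $S_t$ consists of the moved voters if the rule switches, and of the rest of $S_{t-1}$ if it does not. In particular $S_t\subseteq G$, and the $n-g$ voters outside $G$ rank $a$ first forever.

A \emph{halving step} moves $\lfloor|S_{t-1}|/2\rfloor$ voters. Whatever the rule does, it leaves $|S_t|\le\lceil|S_{t-1}|/2\rceil$. So if steps $3,\dots,t$ are halving steps, then
\begin{equation}\label{eq:halving}
|S_t|\le\lceil n/2^{t-1}\rceil .
\end{equation}

\begin{lemma}[Utilitarian, deterministic, lower bound]\label{lem:lower}
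Let $n\ge2$ and $m\ge\log_2n+2$. Every deterministic online rule has distortion at least $1+\frac23m(n-\frac12)$ if $n$ is even, and at least $1+\frac23m(n-1)$ if $n$ is odd.
\end{lemma}

\begin{proof}
Use halving steps for $3\le t\le m-1$, so that $|S_{m-1}|\le1$ by~\eqref{eq:halving}. At step $m$, move all of $S_{m-1}$. We may assume that the winner has a supporter. Then $S_{m-1}$ consists of a single voter $v_0$, and the winner is $a_m$.

Consider the potential
\[
\Phi_t=|S_t|+\sum_{v\in G}r^t_v(a).
\]
A halving step that moves $k$ voters raises the sum by $k$ and lowers $|S_t|$ by at least $k$. Hence $\Phi_{m-1}\le\Phi_2=3g$. Since $|S_{m-1}|=1$ and $r^{m-1}_{v_0}(a)\ge2$, the other $g-1$ voters of $G$ give $a$ positions that sum to at most $3(g-1)$. Step $m$ does not move these voters, so the inequality $1/r\ge(6-r)/9$ for $r>0$ gives
\[
\sum_{v\in G\setminus\{v_0\}}\frac1{r^m_v(a)}\ge\frac{g-1}3 .
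\]

Now let $v_0$ spread her utility evenly over all alternatives, and let every other voter $v$ spread hers evenly over her top $r^m_v(a)$ alternatives. Those other voters rank $a_m$ last and give it nothing. Therefore
\[
\SW(a_m)=\frac1m,\qquad
\SW(a)\ge\frac1m+(n-g)+\frac{g-1}3=\frac1m+\frac23\left(n-\frac{2g-n+1}{2}\right).
\]
Finally, $2g-n$ is at most $0$ for even $n$ and at most $1$ for odd $n$.
\end{proof}

With fewer alternatives, the adversary simply halves until the end. For $n$ a power of two, the next statement is exactly \cite[Lemma~2]{GSS26}.

\begin{lemma}[Utilitarian, deterministic, any number of alternatives]\label{lem:small}
For all $n,m\ge2$, every deterministic online rule has distortion at least $1+m\lfloor n/2\rfloor\big/\lceil n/2^{m-1}\rceil$.
\end{lemma}

\begin{proof}
Use halving steps for $3\le t\le m$. Let the voters in $S_m$ have uniform utilities, and let every other voter put all her utility on her favorite. Then $\SW(w_m)=|S_m|/m$ and $\SW(a)\ge|S_m|/m+\lfloor n/2\rfloor$. Apply~\eqref{eq:halving}.
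\end{proof}

We turn to the upper bound. Say that $x$ \emph{overwhelms} $y$ at step $t$ if
\[
3|\V^t(x)|>n+|\V^t(y)|.
\]
Two alternatives cannot overwhelm each other, since adding the two inequalities would give them more than $n$ supporters in total.

\begin{algorithm}[H]
\caption{Switch when abandoned or overwhelmed}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $w_1\gets a_1$
\FOR{$t=2,\dots,m$}
\IF{$w_{t-1}$ has no supporter at step $t$}
\STATE $w_t\gets a_t$ \COMMENT{\emph{forced} switch}
\ELSIF{$a_t$ overwhelms $w_{t-1}$ at step $t$}
\STATE $w_t\gets a_t$ \COMMENT{\emph{voluntary} switch}
\ELSE
\STATE $w_t\gets w_{t-1}$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Utilitarian, deterministic, upper bound]\label{lem:upper}
For $n\ge2$, Algorithm~\ref{alg:main} has distortion at most $1+\frac23m(n-\frac12)$.
\end{lemma}

\begin{proof}
The incumbent always has a supporter, because in a forced switch the newcomer inherits the previous supporters. If the winner $w=w_m$ has two or more, then $\SW(w)\ge2/m$ and the ratio is at most $mn/2\le m(2n-1)/3$. So suppose that it has exactly one, $v_0$. Fix an alternative $a\ne w$. Since $u_{v_0}(a)\le u_{v_0}(w)\le\SW(w)$ and $\SW(w)\ge1/m$, it suffices to prove that
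\[
U:=\sum_{v\ne v_0}u_v(a)\le\frac{2n-1}3 .
\]

Let $a$ be discarded at step $s$, and put $A=\V^s(a)$. The algorithm never discards an alternative that overwhelms the one it keeps, so
\begin{equation}\label{eq:discard}
3|A|\le n+|\V^s(w_s)|.
\end{equation}
As $|\V^s(w_s)|\le n-|A|$, this also gives $|A|\le n/2$. Give each voter in $A$ a \emph{cap} of $1$, and each other voter a cap of $\frac12$. No voter values $a$ above her cap, and the caps of the voters other than $v_0$ sum to at most $(n-1+|A|)/2$.

Let $t$ be the last step after $s$ with a voluntary switch, or $t=s$ if there is none, and put $B=\V^t(w_t)$. Then $w_t$ either wins or is removed by a forced switch. In both cases it eventually loses every supporter except possibly $v_0$. So each $v\in B\setminus\{v_0\}$ ranks above $a$ some alternative that arrives after step $t$.

If $t=s$, such a voter is outside $A$, so she ends up ranking $a$ third or lower. She is at least $\frac12-\frac13=\frac16$ below her cap, and~\eqref{eq:discard} gives
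\[
U\le\frac{n-1+|A|}2-\frac{|B|-1}6=\frac{3n-2+3|A|-|B|}6\le\frac{2n-1}3 .
\]

If $t>s$, such a voter also ranks $w_t=a_t$ above $a$, so $a$ falls at least two positions after step $s$. She is at least $\min\{1-\frac13,\frac12-\frac14\}=\frac14$ below her cap. A voluntary switch requires $3|B|\ge n+1$, and hence
\[
U\le\frac{n-1+|A|}2-\frac{|B|-1}4\le\frac{3n-2}4-\frac{n-2}{12}=\frac{2n-1}3 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:original}
The same proof gives the guarantee $\frac23m(n+\frac14)$ for the algorithm of~\cite{GSS26} itself. That algorithm has the same forced switches, and it switches voluntarily when $|\V^t(a_t)|\ge\max\{|\V^t(w_{t-1})|,n/3\}$. A discarded alternative then has $|A|\le n/3$ or $|A|\le|\V^s(w_s)|$. Either one implies~\eqref{eq:discard}, because $|A|+|\V^s(w_s)|\le n$. The only change is that $3|B|\ge n$ when $t>s$, which adds $\frac1{12}$ to the last bound on $U$. That case requires $m\ge3$, and then $1+m(\frac23n-\frac14)\le\frac23m(n+\frac14)$.
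\end{remark}

\section{Metric Framework}

Let $q(x,y)$ be the fraction of voters with $x\succeq_v y$. Thus $q(x,x)=1$, and $q(x,y)+q(y,x)=1$ for $x\ne y$. Both upper bounds rest on the following comparison, whose proof is a voter-by-voter form of the estimates in \cite[Lemma~10]{GSS26}.

\begin{lemma}\label{lem:compare}
Let $\tau\ge1$, and let $x,y,z$ be alternatives, not necessarily distinct. If
\[
q(x,z)\ge\frac1{1+\tau}\qquad\text{and}\qquad \tau\,q(z,y)\ge1-q(x,y),
\]
then $\SC(x)\le(1+2\tau)\SC(y)$.
\end{lemma}

\begin{proof}
Put $D=d(x,y)$ and $E=\min\{D,d(z,y)\}$. With brackets denoting indicators, every voter $v$ satisfies
\begin{align}
d(v,x)-d(v,y)&\le E\,[y\succ_v x]+(D-E)\,[z\succ_v x],\label{eq:loss}\\
2d(v,y)&\ge E\,[z\succeq_v y]+(D-E)\,[x\succeq_v z].\label{eq:cost}
\end{align}
Indeed, the left side of~\eqref{eq:loss} is always at most $D$. It is at most $0$ if $x\succeq_v y$, and at most $d(v,z)-d(v,y)\le d(z,y)$ if $x\succeq_v z$. For~\eqref{eq:cost}, if $z\succeq_v y$ then $2d(v,y)\ge d(z,y)$. If $x\succeq_v z$ then $D\le d(v,z)+d(v,y)\le2d(v,y)+d(z,y)$, so $2d(v,y)\ge D-E$. If both hold, then $x\succeq_v y$ and $2d(v,y)\ge D$.

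The hypotheses say that, summed over the voters, each indicator in~\eqref{eq:loss} is at most $\tau$ times the one below it in~\eqref{eq:cost}. Hence $\SC(x)-\SC(y)\le2\tau\SC(y)$.
\end{proof}

When the hypotheses hold, we say that $z$ \emph{certifies $x$ against $y$}. Note that $y$ certifies $x$ against $y$ whenever $q(x,y)\ge\frac12$. The next proof condenses the argument of \cite[Lemma~7]{GSS26}, with Lemma~\ref{lem:compare} in place of the appeal to~\cite{MW19}.

\begin{lemma}[Metric, deterministic, upper bound]\label{lem:golden}
Some deterministic online rule has distortion at most $2+\sqrt5$.
\end{lemma}

\begin{proof}
Let $\tau=(1+\sqrt5)/2$, so that $\frac1\tau+\frac1{1+\tau}=1$. We maintain an incumbent $w$ such that every arrived $y$ has an arrived \emph{witness} $z$ with $q(w,z)\ge\frac1{1+\tau}$ and $q(z,y)\ge\frac1\tau$. A witness certifies $w$ against $y$, which gives the bound $1+2\tau=2+\sqrt5$. Initially $a_1$ is its own witness. When $c$ arrives, keep $w$ if some earlier alternative is a witness for $c$. Otherwise every existing witness $z$ has $q(z,c)<\frac1\tau$, that is, $q(c,z)>\frac1{1+\tau}$. Switch to $c$: all existing witnesses remain valid, and $c$ is its own witness.
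\end{proof}

From now on $m=3$ and $\tau=(\sqrt{13}-1)/2$, so that
\[
1+2\tau=\sqrt{13}\qquad\text{and}\qquad 1+\tau+\tau^2=4.
\]
Let $a$ be the alternative kept at step $2$, let $b$ be the one discarded, and let $c=a_3$. The lower bound is the example of \cite[Lemma~9]{GSS26}, written in coordinates.

\begin{lemma}[Three alternatives, metric, lower bound]\label{lem:three-lower}
For every deterministic online rule, the supremum of its distortion over all $n$ is at least $\sqrt{13}$.
\end{lemma}

\begin{proof}
Split $n=2N$ voters evenly at step $2$, and take $1\le k<N$. Complete the rankings as below. They are consistent with both of the following placements in the plane with the $\ell_1$ distance.
\[
\begin{array}{c|ccc|ccc}
\text{number of voters}&N&k&N-k&&&\\
\text{ranking}&b\succ c\succ a&a\succ b\succ c&c\succ a\succ b&a&b&c\\\hline
\text{first placement}&(0,0)&(1,1)&(0,1)&(2,1)&(1,0)&(0,1)\\
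\text{second placement}&(0,0)&(1,0)&(0,1)&(1,1)&(0,0)&(-1,1)
\end{array}
\]
The winner is $a$ or $c$. In the first placement $\SC(a)/\SC(c)=(5N-k)/(N+k)$, and in the second $\SC(c)/\SC(b)=(3N+2k)/N$. Both ratios tend to $1+2\tau$ as $k/N\to\tau-1$.
\end{proof}

For the upper bound, keep at step $2$ an alternative $a$ with $q(a,b)\ge\frac12$. At step $3$, switch to $c$ if and only if
\begin{equation}\label{eq:switch}
q(c,a)>\tau\max\{q(a,c),\,q(b,c)\}.
\end{equation}

\begin{lemma}[Three alternatives, metric, upper bound]\label{lem:three}
For every $n\ge1$, this rule runs in $O(n)$ time and has distortion at most $\sqrt{13}$.
\end{lemma}

\begin{proof}
The rule computes three vote counts, which takes $O(n)$ time. By Lemma~\ref{lem:compare}, it remains to certify the winner against the other two alternatives.

If $a$ wins, then $b$ certifies it against $b$. Since~\eqref{eq:switch} fails, $a$ or $b$ certifies it against $c$.

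If $c$ wins, then $q(c,a)>\frac12$, so $a$ certifies it against $a$. Moreover, $a$ certifies it against $b$ unless $q(b,c)>\tau\,q(a,b)$. In that case $q(b,c)>\tau/2$, and~\eqref{eq:switch} gives $q(c,a)>\tau^2/2$, so
\[
q(a,b)+q(b,c)+q(c,a)>\frac{1+\tau+\tau^2}2=2.
\]
This is impossible, because each voter agrees with at most two of the comparisons $a\succ b$, $b\succ c$, and $c\succ a$.
\end{proof}

\section{Conclusion}

The constant $\frac23$ in the utilitarian bound has a short explanation. An adversary can make a discarded alternative the favorite of half of the voters while keeping its average position at most three among the rest, and one switching test prevents anything worse. For even $n$ and $m\ge\log_2n+2$, this determines the optimal distortion exactly.

Two smaller questions remain. For odd $n$, the bounds in Theorem~\ref{thm:main} differ by $m/3$; which of them, if either, is the truth? And what is the exact value of $\D(n,m)$ when $m<\log_2n+2$?

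\end{document}
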